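\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\maV}{\mathcal V}
\newcommand{\maT}{\mathcal T}
\newcommand{\maC}{\mathcal C}
\newcommand{\maH}{\mathcal H}
\newcommand{\maY}{\mathcal Y}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
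\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Fredholm conditions]{Fredholm conditions for invariant operators:
H\"ormander vector fields and compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ act on a closed manifold and preserve a system of weighted H\"ormander vector fields. Let $P$ be an invariant differential operator and let $\alpha$ be an irreducible representation of $G$. We give a necessary and sufficient condition, in terms of the principal part of $P$, for the restriction $\pi_\alpha(P)$ to the $\alpha$-isotypical components of the associated Sobolev spaces to be Fredholm. Nothing is assumed about the orbits or about the ranks of the vector fields. The condition is of Rockland type. It involves the representations that are distinguished by limits of rescaled stabilizers, and it is equivalent to a Liouville theorem. We deduce that $\pi_\alpha(P)$ is Fredholm for all $\alpha$ if, and only if, the symbols of $P$ and $P^*$ are injective on a reduced Helffer--Nourrigat cone. This contains both the Helffer--Nourrigat conjecture on closed manifolds, proved by Androulidakis, Mohsen, and Yuncken, and Atiyah's theorem on transversally elliptic differential operators. Unlike in the classical case, the answer for a fixed $\alpha$ is not determined by the restriction of $\alpha$ to the minimal isotropy group, even when $G=\ZZ_2$.
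\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ellipticity, as a test for the Fredholm property on a closed manifold, has been refined in two independent directions.

The first brings in a compact group $G$ of symmetries and restricts the operator to an isotypical component. Atiyah showed that transversal ellipticity makes all these restrictions Fredholm \cite{At}. The exact condition for one given component was found by Baldare, C\^ome, Lesch, and Nistor for finite abelian groups \cite{BCLN1} and for finite groups \cite{BCLN2}, and by Baldare, C\^ome, and Nistor for compact Lie groups \cite{BCN}.

The second replaces the partial derivatives by vector fields satisfying H\"ormander's condition. Helffer and Nourrigat conjectured a representation theoretic Fredholm criterion in this setting \cite{HN85}. It was proved by Androulidakis, Mohsen, and Yuncken \cite{AMY}, and then microlocalized by Mohsen \cite{Mo2, Mo3}. Transversal Rockland conditions on filtered manifolds, where all ranks are constant, were introduced for the purposes of index theory by Cren \cite{Cr} and Tian \cite{Ti}.

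Here we solve the problem that contains both: {\em we characterize the invariant differential operators that are Fredholm on a given isotypical component, for arbitrary H\"ormander vector fields and an arbitrary compact Lie group.} The answer is not a superposition of the two known ones. In \cite{BCLN1, BCLN2, BCN}, the relevant part of the spectrum of the symbol algebra is the closure of its part over the principal orbits, and $\alpha$ enters only through its restriction to the minimal isotropy group. Both statements fail for H\"ormander vector fields.

\subsection{Tangent groups and the $\alpha$-Rockland condition}
Let $G$ be a compact Lie group acting smoothly on a closed manifold $M$. Let $\maV=\maV_1\oplus\dots\oplus\maV_\ell$ be a finite dimensional graded real $G$-module, and let $\natural$ be an equivariant linear map from $\maV$ to the vector fields on $M$. The elements of $\maV_w$ have {\em weight} $w$. We assume H\"ormander's condition: the iterated brackets of total weight $\le \ell$ span $TM$ at every point. For instance, an invariant bracket generating subbundle of $TM$ is spanned by a finite dimensional invariant space $\maV_1$ of sections, by the Peter--Weyl theorem.

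Let $\fn=\fn_1\oplus\dots\oplus\fn_\ell$ be the free Lie algebra on $\maV$ modulo the elements of weight $>\ell$. Let $N$ be its simply connected group, identified with $\fn$ by the exponential map, and let $\delta_t$ be its dilations. Taking brackets extends $\natural$ to an equivariant linear map on $\fn$. We fix an invariant inner product on $\fn$ for which the $\fn_i$ are orthogonal, and an orthonormal basis $(X_i)$ of $\maV$ with $X_i\in\maV_{w_i}$. We write $X_i$ also for $\natural X_i$ and for the left invariant vector field on $N$. For a word $I=(i_1,\dots,i_m)$, we let $X^I:=X_{i_1}\cdots X_{i_m}$ and $|I|:=w_{i_1}+\dots+w_{i_m}$.

Let $E_0,E_1\to M$ be equivariant Hermitian vector bundles and let $\nabla$ be an invariant connection on $E_0$. We consider $G$-invariant operators of order $k\ge1$,
\[
 P=\sum_{|I|\le k}a_I\,\nabla_{X_{i_1}}\cdots\nabla_{X_{i_m}},\qquad a_I\in C^\infty(M;\Hom(E_0,E_1)).
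\]
By averaging, we may assume that the presentation itself is $G$-invariant, and we fix one such presentation. The {\em principal part} of $P$ at $x$ is
\[
 P_x:=\sum_{|I|=k}a_I(x)X^I\ \in\ \big(U(\fn)\otimes\Hom(E_{0x},E_{1x})\big)^{G_x},
\]
where $G_x$ is the isotropy group of $x$. Let $H^s$ be the Sobolev spaces defined by the vector fields (Subsection \ref{ssec.sobolev}). For $\alpha\in\widehat G$, the operator $P$ restricts to
\[
 \pi_\alpha(P):H^{s+k}(M;E_0)_\alpha\to H^s(M;E_1)_\alpha .
\]

Let $S:=N\rtimes G$ and $S_x:=N\rtimes G_x$. For $t\ge0$, $y\in M$, and $h=(n,g)\in S$, let
\[
 y\cdot_t h:=g^{-1}\exp(\natural\delta_t n)(y),\qquad S_{t,y}:=\{h\in S\mid y\cdot_t h=y\},
\]
where $\exp$ denotes the time one flow. For small $t$ this is approximately a right action of $S$, and $S_{t,y}$ is approximately a subgroup. Recall that closed sets $A_j$ converge to $A$ if every point of $A$ is the limit of a sequence $h_j\in A_j$ and every accumulation point of such a sequence lies in $A$. This makes the set of closed subsets of $S$ a compact metrizable space.

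\begin{definition}
A {\em tangent group} at $x\in M$ is a limit $L=\lim S_{t_j,y_j}$, where $0<t_j\to0$ and $y_j\to x$. We then write $(t_j,y_j)\to(x,L)$. The set of tangent groups at $x$ is denoted by $\maT_x$.
\end{definition}

We shall see that $L$ is a closed subgroup of $S_x$, an extension of a compact group by a connected subgroup of $N$, and that its Lie algebra is a limit in a Grassmannian (Proposition \ref{prop.structure}). A unitary representation $\Pi$ of $S_x$ is called {\em $L$-distinguished} if its space $\Pi^\infty$ of smooth vectors carries a non-zero, continuous, $L$-invariant linear functional.

\begin{definition}
Let $\Omega_x$ be the set of irreducible unitary representations of $S_x$ that are non-trivial on $N$ and $L$-distinguished for some $L\in\maT_x$. We say that $P$ is {\em $\alpha$-Rockland} if
\[
 \Pi(P_x):\Hom_{G_x}(\alpha,\Pi^\infty\otimes E_{0x})\to\Hom_{G_x}(\alpha,\Pi^\infty\otimes E_{1x})
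\]
is injective for all $x\in M$ and all $\Pi\in\Omega_x$.
\end{definition}

\subsection{Statement of the main results}
An operator is called {\em left Fredholm} if it has finite dimensional kernel and closed range. An element $l=(n_0,g)\in S_x$ acts on $N$ by $l\cdot n:=n_0\,g(n)$, and it acts on $G_x$-modules through $g$. A smooth function $v$ on $N$ is called {\em tempered} if there is $A$ such that $(1+|n|)^{-A}X^Iv$ is bounded for every $I$.

\begin{theorem}\label{thm.main1}
Let $\alpha\in\widehat G$. The following are equivalent.
\begin{enumerate}[(a)]
\item $P$ is $\alpha$-Rockland.
\item $\pi_\alpha(P)$ is left Fredholm for some (equivalently, every) $s\in\RR$.
\item For some (equivalently, every) $s\in\RR$, each $\alpha$-isotypical distribution $u$ with $Pu\in H^s$ belongs to $H^{s+k}$.
\item For all $x\in M$ and $L\in\maT_x$, each tempered function $v:N\to\Hom(\alpha,E_{0x})$ such that $P_xv=0$ and $v(l\cdot n)=l\,v(n)$ for all $l\in L$ is a polynomial.
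\end{enumerate}
Moreover, $\pi_\alpha(P)$ is Fredholm if, and only if, both $P$ and $P^*$ are $\alpha$-Rockland.
\end{theorem}

If we ask for all $\alpha$ at once, the condition becomes purely symplectic. Let $\mu:T^*M\to\fg^*$ be the moment map. For $\zeta\in T_y^*M$, let $\zeta\circ\natural\delta_t\in\fn^*$ be the functional $\nu\mapsto\zeta((\natural\delta_t\nu)(y))$. The {\em reduced Helffer--Nourrigat cone} at $x$ is
\[
 \maC_x:=\big\{\lim \zeta_j\circ\natural\delta_{t_j}\ \big|\ 0<t_j\to0,\ \zeta_j\in T^*_{y_j}M,\ y_j\to x,\ \mu(\zeta_j)\text{ bounded}\big\}.
\]
We denote by $\pi_\xi$ the representation of $N$ that Kirillov's theory attaches to $\xi\in\fn^*$.

\begin{theorem}\label{thm.main2}
The operator $\pi_\alpha(P)$ is left Fredholm for every $\alpha\in\widehat G$ if, and only if, $\pi_\xi(P_x)$ is injective on $\pi_\xi^\infty\otimes E_{0x}$ for all $x\in M$ and all $\xi\in\maC_x\smallsetminus\{0\}$.
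\end{theorem}

For $G$ trivial, $\maC_x$ is the Helffer--Nourrigat cone, and Theorem \ref{thm.main2} is the Fredholm criterion of \cite{AMY}. For $\ell=1$, $\maC_x$ is the pull-back to $\fn^*$ of the conormal space of the orbit $Gx$, so we obtain Atiyah's theorem and its converse. For $\ell=1$, Theorem \ref{thm.main1} answers the question of \cite{BCLN1, BCLN2, BCN} for differential operators. Those papers also treat pseudodifferential operators, which we do not consider, and we do not compute the index.

The proof constructs no parametrix. When all weights are equal to one, the only subelliptic estimates it needs are those for sums of squares, so it also gives an independent proof of the criterion of \cite{AMY} in that case. Several of its ideas come from earlier work. Limits of stabilizer algebras and the $C^*$-algebra at $t=0$ appear, for $G$ trivial, in \cite{AMY, Mo1}. Induction on the depth of a representation goes back to \cite{HN79}, and the Liouville form of Rockland's condition to Geller \cite{Ge}. The choice of base points by averaging is familiar from the theory of limit operators \cite{RRS}. Other debts are indicated where they occur.

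\subsection{Contents of the paper}
Section \ref{sec.prelim} collects the facts that we quote and reduces the problem to invariant vector valued functions. Section \ref{sec.tangent} describes the tangent groups and their distinguished representations. In Section \ref{sec.symbol} we determine the symbol algebra of the invariant sections and its irreducible representations. Section \ref{sec.appl} proves the two theorems. It then recovers the criterion of \cite{BCLN1} for finite groups and constant ranks, and computes two examples in which that criterion fails: boundary value problems for Grushin operators, and a circle action on the CR sphere.

\section{Preliminaries}\label{sec.prelim}

\subsection{Sobolev spaces}\label{ssec.sobolev}
Fix a smooth, positive, invariant density on $M$ and a common multiple $q$ of the weights $w_i$. The operators
\[
 \Delta:=\sum_w\Big(\sum_{w_i=w}X_i^*X_i\Big)^{q/w},\qquad \Lambda:=(1+\Delta)^{1/2q}
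\]
are $G$-invariant. We use the following facts. The operator $\Delta$ is essentially self-adjoint on $C^\infty(M)$. The spaces $H^s$ with norms $\|u\|_s:=\|\Lambda^su\|$ have intersection $C^\infty(M)$, their union is the space of distributions, and the inclusions between them are compact. Every operator of order $k\ge0$ is bounded $H^{s+k}\to H^s$ for all $s\in\RR$. If $s$ is a positive multiple of $2q$, then $H^s$ consists of the $u$ with $X^Iu\in L^2$ for $|I|\le s$.

For weights equal to one, these facts follow from \cite{RS} by duality and interpolation. In general they follow from \cite[Theorem C]{AMY}, applied to $\Delta$. Sobolev spaces of sections are defined by embedding the bundle in a trivial one.

For $\varphi,\psi\in C_c(0,\infty)$ and $P$ of order $k$, the mapping property gives
\begin{equation}\label{eq.orth}
 \|\psi(\Lambda/\lambda')\,P\,\varphi(\Lambda/\lambda)\|\le C_s\,\lambda^k(\lambda/\lambda')^s\qquad(\lambda,\lambda'>0,\ s\in\RR).
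\end{equation}

\subsection{Group representations}\label{ssec.rep}
The element $\Delta_0:=\sum_w(-\sum_{w_i=w}X_i^2)^{q/w}$ of $U(\fn)$ is a $G$-invariant, positive Rockland operator. Let $\Lambda_0:=\Delta_0^{1/2q}$. We often omit the representation in which these act. We use the following standard facts.

\begin{enumerate}[(N1)]
\item $\Delta_0$ is essentially self-adjoint on the smooth vectors of every unitary representation of $N$. If $f$ is a Schwartz function, then $f(\Delta_0)$ is given, in all of them, by one Schwartz function on $N$ \cite{Hu}, \cite[Chapter 4]{FR}.
\item If $Z\in U(\fn)$ is homogeneous of degree $k\geq 1$, then $\Lambda_0^sZ\Lambda_0^{-s-k}$ is bounded on $L^2(N)$ for all $s\in\RR$ \cite[Section 4.4]{FR}. Since $N$ is amenable, \eqref{eq.orth} holds in $C^*(N)$ for $\Lambda_0$ and $Z$. By Schur's test, $\|\Lambda_0^sZv\|\le C\|\Lambda_0^{s+k}v\|$ in every unitary representation for $s\ge0$, and for all $s$ if $\Lambda_0$ is invertible. The smooth vectors are the vectors in the domain of all powers of $\Lambda_0$.
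\item We have $\pi_\xi=\Ind_B^Ne^{i\xi}$ for a polarization $B=\exp\fb$, and the $B$-orbit of $\xi$ is $\xi+\fb^\perp$. The smooth vectors of $\pi_\xi$ are the Schwartz sections over $B\backslash N$ \cite{CG}.
\item By Mackey's theory \cite[Chapter 6]{Fo}, each irreducible unitary representation $\Pi$ of $S_x$ is contained in some $\Ind_N^{S_x}\pi_\xi$. The smooth vectors of the latter form the space $C^\infty(G_x;\pi_\xi^\infty)$. In particular, $\Pi^\infty$ is nuclear.
\end{enumerate}

A vector that is $N$-smooth and $G_x$-finite is $S_x$-smooth. If $\Pi$ is irreducible, the translates of a non-zero $v\in\Pi^\infty$ span a dense subspace of $\Pi^\infty$. Thus, for a continuous functional $\eta\ne0$ on $\Pi^\infty$,
\begin{equation}\label{eq.coeff}
 \eta(\Pi(h)v)=0\ \text{ for all }h\quad\Longrightarrow\quad v=0 .
\end{equation}
The function $n\mapsto\eta(\Pi(n)v)$ is tempered, because $\Ad(n)$ is polynomial in $n$.

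Suppose that $\Pi$ is irreducible and non-trivial on $N$. Its {\em depth} is the largest $d$ such that $\Pi(\fn_d)\ne0$. Let $(Z_{db})_b$ be an orthonormal basis of $\fn_d$.

\begin{lemma}\label{lemma.gap}
If $\Pi$ has depth $d$, then $-\sum_b\Pi(Z_{db})^2$ is a positive scalar, and $\Lambda_0\ge\gamma$ in $\Pi$ for some $\gamma>0$.
\end{lemma}

\begin{proof}
The operator commutes with $N$ and with $G_x$, so it is a scalar $c>0$. Let $f\in C_c^\infty(\RR)$ be equal to $1$ on $[0,1]$. By (N1) and homogeneity, $c\,\|f(\Delta_0/\lambda)\|\le C\lambda^{d/q}$. For small $\lambda$ we get $\|f(\Delta_0/\lambda)\|<1$, so $\Delta_0$ has no spectrum in $[0,\lambda]$.
\end{proof}

We shall also use the $G$-invariant weight
\[
 \varpi(n):=\Big(1+\sum_i|n_i|^{2\ell!/i}\Big)^{-A},\qquad n=\sum_i n_i,\quad n_i\in\fn_i .
\]
It is integrable for $A$ large, and $|X^I\varpi|\le C_I\varpi$. Hence $\varpi(nn')\le C\varpi(n)$ for $n'$ in a compact set.

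\subsection{The approximate group law}
For $h$ in a compact set, $y\mapsto y\cdot_th$ is a diffeomorphism with Jacobian $1+O(t)$ and with inverse $y\mapsto y\cdot_th^{-1}$. The next lemma is a form of the lifting theorem of \cite{RS}.

\begin{lemma}\label{lemma.law}
For $h,h'$ in a bounded open subset of $S$ and small $t\ge0$, there is $m_{t,y}(h,h')\in S$, smooth in $(t,y,h,h')$, such that
\[
 (y\cdot_th)\cdot_th'=y\cdot_tm_{t,y}(h,h'),\qquad m_{0,y}(h,h')=hh',
\]
and $m_{t,y}(h,1)=m_{t,y}(1,h)=h$. It belongs to $N$ if $h$ and $h'$ do.
\end{lemma}

\begin{proof}
By H\"ormander's condition, $e_y(\nu):=\exp(\natural\nu)(y)$ is a submersion $\fn\to M$ near $0$. The implicit function theorem gives a smooth map $c(y,\nu,z)\in\fn$, for $\nu$ near $0$ and $z$ near $y$, such that $e_y(c(y,\nu,z))=z$ and $c(y,\nu,e_y(\nu))=\nu$.

Let $n,n'\in N$, $\nu:=\delta_t(nn')$, and $z:=(y\cdot_tn)\cdot_tn'$. By the Campbell--Hausdorff formula, $z$ and $e_y(\nu)$ have the same Taylor expansion in $t$ up to order $\ell$. So $c(y,\nu,z)-\nu$ is $t^{\ell+1}$ times a smooth function, and we can take $m_{t,y}(n,n'):=\delta_t^{-1}c(y,\nu,z)$. Since $\natural$ is equivariant, we can then take $m_{t,y}((n,g),(n',g')):=(m_{t,y}(n,g(n')),gg')$.
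\end{proof}

When a sequence $(t_j,y_j)$ is fixed, we write $z\cdot h$ for $z\cdot_{t_j}h$ and $m_j$ for $m_{t_j,y_j}$.

\subsection{Reduction to invariant functions}\label{ssec.reduction}
Replacing $E_i$ with $E_i\otimes\alpha^*$, we may assume in the proof of Theorem \ref{thm.main1} that $\alpha$ is trivial. Embed $E_i$ equivariantly and isometrically in a trivial bundle $M\times V_i$, where $V_i$ is a finite dimensional unitary $G$-module. Let $V:=V_0$ and let $p_0$ be the orthogonal projection onto $E_0$. Define
\[
 D:=\big(Pp_0,\ \Lambda^k(1-p_0)\big),\qquad D_x:=\big(P_x\,p_0(x),\ \Lambda_0^k(1-p_0(x))\big).
\]
Then $D$ maps $V$-valued functions to $(V_1\oplus V)$-valued functions, and both $D$ and $D_x$ satisfy \eqref{eq.orth}. Conditions (b) and (c) hold for $P$ if, and only if, they hold for $D$. By Lemma \ref{lemma.gap}, $D_x$ and $P_x$ have the same kernel in each irreducible $\Pi$ that is non-trivial on $N$.

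\section{The structure of the tangent groups}\label{sec.tangent}

\subsection{Limits of stabilizers}

\begin{lemma}\label{lemma.fibre}
Let $(t_j,y_j)\to(x,L)$ and $h_j\to h$ in $S$.
\begin{enumerate}[(i)]
\item $L$ is a closed subgroup of $S_x$.
\item The sets $\{h'\mid y_j\cdot h'=y_j\cdot h_j\}$ converge to $Lh$.
\item The sets $S_{t_j,y_j\cdot h_j}$ converge to $h^{-1}Lh$.
\end{enumerate}
The set $\maT_x$ is compact and is stable under dilations and under conjugation by $S_x$. Also, $\maT_{gx}=g\maT_xg^{-1}$ for $g\in G$.
\end{lemma}

\begin{proof}
The sets $S_{t,y}$ are stable under inversion and under $m_{t,y}$, and $x\cdot_0(n,g)=g^{-1}x$. This gives (i).

If $y_j\cdot h_j'=y_j\cdot h_j$, then $m_j(h_j',h_j^{-1})\in S_{t_j,y_j}$. Conversely, if $l_j\in S_{t_j,y_j}$, then $y_j\cdot m_j(l_j,h_j)=y_j\cdot h_j$. This gives (ii).

If $h_j''$ fixes $y_j\cdot h_j$, then $m_j(h_j,h_j'')$ belongs to the set in (ii). If $h_j'$ belongs to that set, then $m_j(h_j^{-1},h_j')$ fixes $y_j\cdot h_j$. This gives (iii), and with it the assertions on conjugation.

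Finally, $\maT_x$ is the set of cluster points of $S_{t,y}$ as $(t,y)\to(0,x)$, and $S_{ct,y}=\delta_c^{-1}S_{t,y}$.
\end{proof}

For $Z=(\nu,Y)\in\fs=\fn\rtimes\fg$, consider the vector field $W_{t,Z}(y):=\frac{d}{d\tau}\big|_0\,y\cdot_t\exp\tau Z$. It is the sum of $\natural\delta_t\nu$ and of the vector field $Y_M$ generated by $Y$. For $t>0$ the subspace
\[
 \fs_{t,y}:=\{Z\in\fs\mid W_{t,Z}(y)=0\}
\]
has codimension $\dim M$. The next proposition excludes the appearance of new directions or of lattices in the limit.

\begin{proposition}\label{prop.structure}
Let $(t_j,y_j)\to(x,L)$. Then $\fs_{t_j,y_j}$ converges to the Lie algebra $\fl$ of $L$. The group $R:=L\cap N$ is connected and $L/R$ is compact. In particular, $L$ is unimodular.
\end{proposition}

\begin{proof}
The vector field $h\mapsto\frac d{d\tau}\big|_0m_j(h,\exp\tau Z)$ on $S$ is related to $W_{t_j,Z}$ by the map $h\mapsto y_j\cdot h$. It converges, with all derivatives, to the left invariant field $Z$. Let $\operatorname{Exp}_j(Z)$ be the image of $1$ under its time one flow. Then $\operatorname{Exp}_j\to\exp$ in $C^1$ on bounded sets, and
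\[
 y_j\cdot\operatorname{Exp}_j(Z)=\exp(W_{t_j,Z})(y_j).
\]
Let $\fl'$ be the limit of a subsequence of $\fs_{t_j,y_j}$. The last formula shows that $\exp\fl'\subset L$.

By Yorke's theorem \cite{Yo}, a vector field on $M$ of small enough $C^1$ norm has no non-constant orbit of period one. Choose a ball $O\subset\fg$ around $0$ such that the fields $Y_M$, $Y\in O$, have half that norm at most. The weight $i$ component of $\exp(\nu,Y)$ is $\frac{e^Y-1}{Y}\nu_i$ plus a function of $Y$ and of the lower components of $\nu$. Hence, after shrinking $O$, the map $\exp:\fn\times O\to N\times\exp O$ is a diffeomorphism.

Let $l=\exp Z\in L$ with $Z\in\fn\times O$, and write $l=\lim l_j$ with $l_j\in S_{t_j,y_j}$. Then $l_j=\operatorname{Exp}_j(Z_j)$ with $Z_j\to Z$. So $y_j$ has period one for $W_{t_j,Z_j}$. For large $j$ this forces $Z_j\in\fs_{t_j,y_j}$, and hence $Z\in\fl'$. We have shown that
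\[
 L\cap(N\times\exp O)=\exp\big(\fl'\cap(\fn\times O)\big).
\]
Therefore $\fl'=\fl$ and $R=\exp(\fl\cap\fn)$. Moreover, the image of $L$ in $G$ is closed near the identity, hence it is closed.
\end{proof}

From now on, $R$ and $\fr$ denote $L\cap N$ and its Lie algebra.

\begin{corollary}\label{cor.cone}
We have $\maC_x=\bigcup_{L\in\maT_x}\fr^\perp$. This set is $S_x$-invariant.
\end{corollary}

\begin{proof}
With $\mu(\zeta)(Y):=\zeta(Y_M)$, the annihilator of $\fs_{t,y}$ consists of the pairs $(\zeta\circ\natural\delta_t,\mu(\zeta))$, $\zeta\in T_y^*M$. If $(t_j,y_j)\to(x,L)$, these annihilators converge to $\fl^\perp$, whose projection to $\fn^*$ is $\fr^\perp$. Every sequence $(t_j,y_j)\to(0,x)$ has a subsequence that defines a tangent group. The invariance follows from Lemma \ref{lemma.fibre}.
\end{proof}

\subsection{Distinguished representations}
Let $\varrho_L$ be the representation of $S_x$ on $L^2(L\backslash S_x)$. Let $\Omega_x^w$ be the set of irreducible representations of $S_x$ that are weakly contained in the family $(\varrho_L)_{L\in\maT_x}$. It is stable under dilations. The following proof combines the Gelfand--Kostyuchenko method, as used in \cite{Be}, with a moving base point.

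\begin{proposition}\label{prop.dist}
Each $\Pi\in\Omega^w_x$ is $L$-distinguished for some $L\in\maT_x$.
\end{proposition}

\begin{proof}
Fix a unit vector $v$ of $\Pi$. There are a countable disjoint union $\maY$ of spaces $L\backslash S_x$, $L\in\maT_x$, and vectors $u_m\in L^2(\maY)$ whose states converge to that of $v$. Let $\varrho$ be the representation on $L^2(\maY)$. Choose $a_i\in C^*(S_x)$ such that the $\Pi(a_i)v$ form an orthonormal basis. Let $J_m$ send $\Pi(a_i)v$ to $\varrho(a_i)u_m$ for $i\le i_m$, and to $0$ for $i>i_m$. If $i_m\to\infty$ slowly enough, then $\|J_m\|\le2$. It follows that $J_m\Pi(a)v-\varrho(a)u_m\to0$ for all $a$. Hence
\[
 \|J_mv'\|\to\|v'\|,\qquad \varrho(f)J_mv'-J_m\Pi(f)v'\to0
\]
for all vectors $v'$ and all $f\in C_c(S_x)$.

By (N4), there is a Hilbert space $\maH$ that contains $\Pi^\infty$ continuously and densely and whose inclusion in the space of $\Pi$ is Hilbert--Schmidt. Let $(e_i)$ be an orthonormal basis of $\maH$. Choose a dense sequence $(f_j,v_j)_{j\ge0}$ in $C_c(S_x)\times\Pi^\infty$ with $\Pi(f_0)v_0\ne0$. Let $d_{mj}:=\varrho(f_j)J_mv_j-J_m\Pi(f_j)v_j$. Passing to a subsequence, we assume that $\sum_{j\le m}\|d_{mj}\|^2\le1/m$.

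Regard $\varpi$ as a function on $S_x$. For $u\in L^2(\maY)$ and $z\in\maY$, let $|u|_z^2:=\int_{S_x}|u(zh)|^2\varpi(h)\,dh$. Then $\int_\maY|u|_z^2\,dz=\|\varpi\|_{L^1}\|u\|^2$. Comparing integrals over $\maY$, we find, for large $m$, a point $z_m$ such that
\[
 \sum_i|J_me_i|_{z_m}^2+m\sum_{j\le m}|d_{mj}|_{z_m}^2<C c_m^2,\qquad c_m:=|(\varrho(f_0)J_mv_0)(z_m)|,
\]
with $C$ independent of $m$. So the operators
\[
 \Phi_m:\maH\to L^2(S_x,\varpi\,dh),\qquad \Phi_m(v')(h):=c_m^{-1}(J_mv')(z_mh),
\]
are uniformly bounded. Their values are left invariant under the stabilizer $L_m$ of $z_m$, which belongs to $\maT_x$.

Along a subsequence, $\Phi_m\to\Phi$ weakly and $L_m\to L\in\maT_x$. The values of $\Phi$ are left $L$-invariant. We have $\Phi\ne0$, because $|\int f_0\,\Phi(v_0)\,dh|=1$. The bound on the $d_{mj}$ shows that $\Phi$ intertwines $\Pi(f)$ with the action of $f$ by right translations, so $\Phi$ is equivariant. By Sobolev's lemma, $\Phi$ then maps $\Pi^\infty$ continuously to $C^\infty(S_x)$. The functional $v'\mapsto\Phi(v')(1)$ is $L$-invariant and non-zero.
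\end{proof}

Next we use Bruhat's method of transversal derivatives \cite{Br, KV}.

\begin{proposition}\label{prop.bruhat}
Let $\Pi\subset\Ind_N^{S_x}\pi_\xi$ be $L$-distinguished. Then the $S_x$-orbit of $\xi$ meets $\fr^\perp$.
\end{proposition}

\begin{proof}
We have $\Ind_N^{S_x}\pi_\xi=\Ind_B^{S_x}e^{i\xi}$, and the test sections over $\maY:=B\backslash S_x$ are dense in its smooth vectors. So we obtain a non-zero $R$-invariant functional $\eta$ on the test sections. Its support $\Sigma$ is $R$-invariant.

At $z=Bh$, the isotropy algebra $\fr_z=\fr\cap\Ad(h^{-1})\fb$ acts on the fiber by $i\,\xi\circ\Ad(h)$. If this character vanishes, then $\xi'\circ\Ad(h)\in\fr^\perp$ for some $\xi'\in\xi+\fb^\perp$, and we are done by (N3). Suppose that it vanishes for no $z$.

Choose $z_0\in\Sigma$ with $\dim\fr_{z_0}$ minimal, and $\nu_0\in\fr_{z_0}$ on which the character is not zero. Near $z_0$, the map $\fr\to T_z\maY$ has constant rank on $\Sigma$. By Cramer's rule, there is a smooth map $z\mapsto\nu(z)=\sum f_i(z)\nu_i\in\fr$ near $z_0$ with $\nu(z_0)=\nu_0$ and with $\nu(z)\in\fr_z$ for $z\in\Sigma$. The functional $\eta$ vanishes on the range of the operator $\phi\mapsto\sum\nu_i(f_i\phi)$. In a unitary trivialization, this operator has the form $W+c$. Here $W$ is a real vector field that vanishes on $\Sigma$, and $\operatorname{Im}c(z_0)\neq0$. We work on a neighborhood of $z_0$ on which $c\ne0$.

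The linearization of $W$ at $z\in\Sigma$ is nilpotent. Indeed, it vanishes on the tangent space of the $R$-orbit of $z$, since that orbit lies in $\Sigma$. Modulo this tangent space, it is induced by $\pm\operatorname{ad}\nu(z)$, which is nilpotent. So $c^{-1}W$ acts nilpotently on the jets of any given order at each point of $\Sigma$, with a uniform exponent. For a test section $\phi$ supported near $z_0$, we have
\[
 (W+c)\sum_{j<J}(-c^{-1}W)^j(c^{-1}\phi)=\phi-c\,(-c^{-1}W)^J(c^{-1}\phi).
\]
For $J$ large, the last term vanishes on $\Sigma$ together with its derivatives up to the local order of $\eta$, so $\eta$ annihilates it \cite[Theorem 2.3.3]{Ho}. Thus $\eta(\phi)=0$. This contradicts $z_0\in\Sigma$.
\end{proof}

\section{The principal symbol}\label{sec.symbol}

\subsection{Quantization}
For a smooth, compactly supported, matrix valued function $a$ on $M\times N$, let
\[
 T_t(a)u(y):=\int_Na(y,n)\,u(y\cdot_tn)\,dn .
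\]
Let $T(a)=[T_t(a)]$ be the class of this family in the $C^*$-algebra of bounded families of operators on $L^2$, indexed by $t\in(0,1]$, modulo those that tend to zero in norm as $t\to0$. We regard $a$ as an element of $C(M)\otimes C^*(N)$ with matrix coefficients, and we write $D_\bullet$ for the family $(D_x)_{x\in M}$.

\begin{lemma}\label{lemma.quant}
The map $T$ extends to a $*$-morphism on $C(M)\otimes C^*(N)$. For $\varphi,\psi\in C_c(0,\infty)$,
\[
 T(\varphi(\Lambda_0))=[\varphi(t\Lambda)],\qquad T\big(\psi(\Lambda_0)D_\bullet\varphi(\Lambda_0)\big)=[\psi(t\Lambda)\,t^kD\,\varphi(t\Lambda)].
\]
\end{lemma}

\begin{proof}
We have $\|T(a)\|\le\int_N\sup_y\|a(y,n)\|\,dn$. Lemma \ref{lemma.law} and a change of variables give $T_t(a)T_t(b)=T_t(c_t)$, where $c_t\to a*b$ uniformly and with supports in a fixed compact set. Similarly, $T(a)^*=T(a^*)$. So $T$ extends to the enveloping $C^*$-algebra.

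Differentiate $(y\cdot_t\exp\tau X_i)\cdot_tn=y\cdot_tm_{t,y}(\exp\tau X_i,n)$ at $\tau=0$ and integrate by parts in $n$. This gives
\begin{equation}\label{eq.lift}
 t^{w_i}X_i\,T_t(a)=T_t(a_t),\qquad a_0=X_ia,
\end{equation}
where $a_t$ is smooth in $t\ge0$ and $X_ia$ is the product in the convolution algebra. The same holds if $a$ depends smoothly on $t$, so \eqref{eq.lift} can be iterated.

Let $\Delta_t:=t^{2q}\Delta$. By \eqref{eq.lift}, $[(1+\Delta_t)^{-1}]\,T((1+\Delta_0)a)=T(a)$ for $a\in C_c^\infty(N)$, and hence for all Schwartz functions $a$. Take $a=(1+\Delta_0)^{-1}\chi(\Delta_0)$ with $\chi\in C_c^\infty(\RR)$. By the Stone--Weierstrass theorem,
\begin{equation}\label{eq.fchi}
 [f(\Delta_t)]\,T(\chi(\Delta_0))=T((f\chi)(\Delta_0)),\qquad f\in C_0[0,\infty).
\end{equation}
If $f$ has compact support and $u=f(\Delta_t)b$, then
\[
 \|u(\,\cdot\,\cdot_tn)-u\|\le C|n|\sum_{i\le\ell}t^i\|u\|_i\le C_f|n|\,\|b\|
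\]
for $|n|\le1$. So $T(a_\epsilon)[f(\Delta_t)]\to[f(\Delta_t)]$ for an approximate identity $a_\epsilon\in C_c^\infty(N)$. The same is then true for every approximate unit of $C^*(N)$, in particular for $\chi(\Delta_0)$ as $\chi\uparrow1$. Taking adjoints and using \eqref{eq.fchi}, we get $T(f(\Delta_0))=[f(\Delta_t)]$. Since $(t\Lambda)^{2q}=t^{2q}+\Delta_t$, the first formula follows.

For the second, we may assume that $\varphi$ and $\psi$ are smooth, by inserting smooth cut-off functions. Equation \eqref{eq.lift} gives $[\psi(t\Lambda)t^kD]\,T(a)=T(\psi(\Lambda_0)D_\bullet a)$ for $a\in C_c^\infty(N)$, because the lower order terms of $P$ carry a factor $t$. By continuity, we can take $a=\varphi(\Lambda_0)$.
\end{proof}

\subsection{The symbol algebra of the invariant sections}
Let
\[
 \fA:=\big(C(M)\otimes C^*(N)\otimes\End V\big)^G,\qquad \fA_x:=\big(C^*(N)\otimes\End V\big)^{G_x}.
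\]
Evaluation at $x$ is a surjection $\fA\ni a\mapsto a_x\in\fA_x$. If $a\in\fA$, then $T(a)$ commutes with $G$. From now on, {\em we restrict it to $L^2(M;V)^G$}.

For a unitary representation $\Pi$ of $S_x$, the algebra $\fA_x$ acts on $\Pi_V:=(\Pi\otimes V)^{G_x}$. Restriction to $N$ identifies $(\varrho_L)_V$ with
\[
 \maH_L:=\{v\in L^2(R\backslash N;V)\mid v(l\cdot n)=l\,v(n),\ l\in L\}.
\]
In the same way, $\maH_L$ is the space of $F\in L^2(L\backslash S;V)$ with $F(hg)=g^{-1}F(h)$ for all $g\in G$. Haar measures are normalized so that
\begin{equation}\label{eq.weil}
 \int_Nf\,dn=\int_{R\backslash N}\int_Lf(l\cdot n)\,dl\,dn .
\end{equation}
Let $\|a\|_x$ be the supremum over $L\in\maT_x$ of the norm of $a_x$ on $\maH_L$. It is constant along the orbits of $G$.

\begin{theorem}\label{thm.norm}
For $a\in\fA$ we have $\|T(a)\|=\sup_x\|a\|_x$, and the function $x\mapsto\|a\|_x$ is upper semicontinuous.
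\end{theorem}

\begin{proof}
By density, we may assume that $a$ is smooth and compactly supported.

\smallskip
{\em Step 1. Let $(t_j,y_j)\to(x,L)$ and let $a_x$ have norm $>c$ on $\maH_L$. Then, for infinitely many $j$, there are invariant $u_j$ with $\|T_{t_j}(a)u_j\|>c\|u_j\|$ and with supports shrinking to $Gx$.}

Let $f$ be a continuous function with compact support on $L\backslash S$. A {\em model} of $f$ is a uniformly bounded sequence of Borel functions $f_j$ on $M$ with two properties: $f_j$ vanishes outside $y_j\cdot\Theta$ for a fixed compact $\Theta\subset S$, and $f_j(y_j\cdot h_j)\to f(Lh)$ whenever $h_j\to h$.

Models exist. Choose $\Theta$ such that the image of its interior contains the support of $f$, and choose Borel sections $\sigma_j:y_j\cdot\Theta\to\Theta$. Let $f_j:=f(L\sigma_j(\cdot))$ on $y_j\cdot\Theta$ and $f_j:=0$ elsewhere. This is a model by Lemma \ref{lemma.fibre}(ii). The difference of two models of $f$ tends uniformly to zero.

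Fix a compact neighborhood $\Theta_0$ of $1$ and let $c_j:=\vol(y_j\cdot\Theta_0)>0$. A compact set $\Theta$ is covered by finitely many sets $\Theta_1h_i$, with $\Theta_1$ a compact subset of the interior of $\Theta_0$. By Lemma \ref{lemma.law}, $y_j\cdot\Theta\subset\bigcup_i(y_j\cdot\Theta_0)\cdot h_i$ for large $j$. So $\vol(y_j\cdot\Theta)\le C_\Theta c_j$. Therefore the limit
\[
 \mathcal I(f):=\lim c_j^{-1}\int_Mf_j ,
\]
taken along a fixed free ultrafilter, is finite and independent of the model. The functional $\mathcal I$ is positive and non-zero. It is $S$-invariant, since $z\mapsto f_j(z\cdot h)$ is a model of the right translate of $f$ by $h$, and the Jacobians tend to $1$. Hence $\mathcal I$ is the invariant integral on $L\backslash S$, up to a positive factor.

Now choose a continuous, compactly supported $F\in\maH_L$ with $\|a_xF\|>c\|F\|$. Averaging a model of $F$ over $G$ gives an invariant model $u_j$. By Lemma \ref{lemma.law} and dominated convergence, $T_{t_j}(a)u_j$ is a model of $a_xF$. Applying $\mathcal I$ to $|F|^2$ and to $|a_xF|^2$ proves the claim.

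\smallskip
{\em Step 2. Let $t_j\to0$ and let $u_j\ne0$ be invariant, with $\|T_{t_j}(a)u_j\|\ge c\|u_j\|$. If $0<c'<c$, then $\|a\|_x\ge c'$ for some accumulation point $x$ of the supports of the $u_j$.}

Let $\Theta\subset N$ be a compact $G$-invariant set such that $a$ is supported in $M\times\Theta$. There are bounded open sets $U,U'\subset N$ with $\overline U\Theta\subset U'$ and $c'^2|U'|<c^2|U|$: take the dilates of the unit ball by $r$ and by $(1+\epsilon)r$, with $\epsilon$ small and $r$ large. For large $j$, integration over $y\in M$ shows that there is $y_j$ with
\[
 \int_U|T_{t_j}(a)u_j(y_j\cdot n)|^2\,dn>c'^2\int_{U'}|u_j(y_j\cdot n)|^2\,dn .
\]
The distance from $y_j$ to the support of $u_j$ tends to zero. Normalize $v_j(n):=u_j(y_j\cdot n)$ to have norm one in $L^2(U')$. Along a subsequence, $(t_j,y_j)\to(x,L)$ and $v_j\to v$ weakly.

By Lemma \ref{lemma.law}, for $n\in U$ we can write $T_{t_j}(a)u_j(y_j\cdot n)$ as the integral of $v_j(n')$ against a kernel that converges uniformly to $a(x,n^{-1}n')$. Hence
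\[
 \int_U|a_xv|^2\ge c'^2,\qquad\int_{U'}|v|^2\le1 .
\]
Let $l_j=(n_j,g_j)\in S_{t_j,y_j}$ tend to $l\in L$. Then $y_j\cdot n_j=g_jy_j$, and the invariance of $u_j$ gives $v_j(m_j(n_j,g_j(n)))=g_jv_j(n)$. In the limit, $v(l\cdot n)=l\,v(n)$ for almost all $n\in U'\cap l^{-1}\cdot U'$. So $v$ extends to an $L$-equivariant function on $L\cdot U'$. We set it equal to zero elsewhere.

Let $\theta(n)$ and $\theta'(n)$ be the Haar measures of $\{l\mid l\cdot n\in U\}$ and of $\{l\mid l\cdot n\in U'\}$. These functions are $L$-invariant, and $\theta'(nn')\ge\theta(n)$ for $n'\in\Theta$. So, for $\tau>0$, the values of $a_xv$ on $\{\theta>\tau\}$ depend only on the values of $v$ on $\{\theta'>\tau\}$. Therefore, with integrals taken over $R\backslash N$,
\[
 \int_{\theta>\tau}|a_xv|^2\le\|a\|_x^2\int_{\theta'>\tau}|v|^2 .
\]
Integrating in $\tau$ and using \eqref{eq.weil}, we get $\int_U|a_xv|^2\le\|a\|_x^2\int_{U'}|v|^2$. Thus $\|a\|_x\ge c'$.

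\smallskip
The two steps give the formula for $\|T(a)\|$. Suppose now that $x_i\to x$ and $\|a\|_{x_i}>c$. Step 1 and a diagonal choice produce a sequence as in Step 2 whose supports shrink to $Gx$. Step 2 then gives $\|a\|_x\ge c$.
\end{proof}

\subsection{The primitive ideal spectrum of the symbol algebra}
Let $\fB:=\fA/\ker T$. By Theorem \ref{thm.norm}, $\fB$ acts on each $\maH_L$, and hence on $\Pi_V$ for each $\Pi\in\Omega_x^w$.

\begin{proposition}\label{prop.prim}
Each irreducible representation $\rho$ of $\fB$ is equivalent to the representation on $\Pi_V$, for some $x\in M$ and some $\Pi\in\Omega^w_x$.
\end{proposition}

\begin{proof}
The central multipliers $f\in C(M)^G$ act in $\rho$ by evaluation on one orbit $Gx$. If $f(x)=1$, then $\|\rho(a)\|=\|\rho(fa)\|\le\sup_y|f(y)|\,\|a\|_y$. By upper semicontinuity, $\|\rho(a)\|\le\|a\|_x$. In particular, $\rho$ factors through $\fA_x$.

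Let $p$ be the projection onto the $G_x$-invariants, viewed as a multiplier of $\mathfrak C:=C^*(S_x)\otimes\End V$. The map $b\mapsto bp$ identifies $\fA_x$ with the hereditary subalgebra $p\,\mathfrak C\,p$. So $\rho$ is the representation on $\Pi_V$ for an irreducible $\Pi$ (see \cite{Di}).

Let $\mathfrak J\subset\mathfrak C$ be the intersection of the kernels of the $\varrho_L$, $L\in\maT_x$. We have shown that $\Pi(p\mathfrak Jp)=0$. If $\Pi(\mathfrak J)$ were not zero, it would be irreducible, and its compression to $\Pi_V\ne0$ could not vanish. So $\Pi\in\Omega_x^w$.
\end{proof}

\section{Applications and extensions}\label{sec.appl}

\subsection{Fredholm conditions}
We keep the notation of Subsection \ref{ssec.reduction}. If $\Pi$ is irreducible and non-trivial on $N$, we let $H^s(\Pi_V)$ be the Sobolev scale of $\Lambda_0$ on $\Pi_V$; see Lemma \ref{lemma.gap}.

Choose $\varphi\in C_c^\infty(\frac12,2)$, $\varphi\ge0$, such that the functions $\varphi_i(\lambda):=\varphi(2^{-i}\lambda)$, $i\in\ZZ$, have sum $1$ on $(0,\infty)$. For $\beta>0$, let
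\[
 \omega(\lambda):=\min(\lambda,\lambda^{-1})^\beta,\qquad\omega'(\lambda):=\min(\lambda,\lambda^{-1})^{\beta+k+1},
\]
\[
 Q:=\sum_{i,j\in\ZZ}(\omega'\varphi_j)(\Lambda_0)\,D_\bullet\,(\varphi_i/\omega)(\Lambda_0).
\]
By \eqref{eq.orth}, the general term has norm at most $C2^{-|j|-|i-j|}$. So the series converges, and $Q^*Q\in\fA$. The corresponding series on $M$ converges uniformly in $t$. Lemma \ref{lemma.quant} therefore gives
\begin{equation}\label{eq.TQ}
 T(Q)=[\omega'(t\Lambda)\,t^kD\,\omega(t\Lambda)^{-1}].
\end{equation}
For $1\le d\le\ell+1$, let
\[
 \kappa_d:=\sum_{i\ge d}\sum_b(Z_{ib}e^{-\Delta_0})^*(Z_{ib}e^{-\Delta_0})\in\fA,
\]
so that $\kappa_{\ell+1}=0$. By Lemma \ref{lemma.gap}, $\kappa_d$ is injective in each $\Pi$ of depth $\ge d$. Consider the statement
\begin{enumerate}
\item[$(\mathrm H_d)$] $D_x$ is injective on $\bigcup_sH^s(\Pi_V)$ for all $x$ and all $\Pi\in\Omega_x^w$ that are non-trivial on $N$ and have depth $<d$.
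\end{enumerate}

\begin{lemma}\label{lemma.ineq}
Assume $(\mathrm H_d)$. For all $\beta,\epsilon>0$ there is $C$ such that, in $\fB$,
\[
 \varphi(\Lambda_0)^2\le C(Q^*Q+\kappa_d)+\epsilon .
\]
\end{lemma}

\begin{proof}
Otherwise, there are states $\tau_m$ with $\tau_m(\varphi(\Lambda_0)^2)>m\,\tau_m(Q^*Q+\kappa_d)+\epsilon$. The positive functionals of norm $\le1$ that vanish on $Q^*Q+\kappa_d$ form a compact face of the set of all positive functionals of norm $\le1$. This face contains the weak limits of the $\tau_m$. So the maximum of $\tau(\varphi(\Lambda_0)^2)$ over the face is positive, and it is attained at a pure state.

By Proposition \ref{prop.prim}, there are $\Pi\in\Omega_x^w$ and $b\in\Pi_V$ with $Qb=0$, $\kappa_db=0$, and $\varphi(\Lambda_0)b\ne0$. Thus $\Pi$ is non-trivial on $N$ and has depth $<d$. The vector $u:=\omega(\Lambda_0)^{-1}b\in H^{-\beta}(\Pi_V)$ is not zero, and $\omega'(\Lambda_0)D_xu=Qb=0$. This contradicts $(\mathrm H_d)$.
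\end{proof}

The next lemma adds up estimates at single scales. We shall apply it on $M$ and in the representations $\Pi$.

\begin{lemma}\label{lemma.sum}
Consider two Sobolev scales, defined by self-adjoint operators that are bounded below by a positive constant and that are both denoted by $\Lambda$. Let $D$ be an operator between them that is bounded $H^{s+k}\to H^s$ for all $s$. Assume that for all $\beta,\epsilon>0$ there are $C$ and $t_0>0$ such that
\begin{equation}\label{eq.single}
 \|(\varphi\omega)(t\Lambda)u\|^2\le C\|\omega'(t\Lambda)t^kDu\|^2+\epsilon\|\omega(t\Lambda)u\|^2
\end{equation}
for $t\le t_0$ and $u\in H^{-\beta}$. If $\sigma<s+k$, $u\in H^\sigma$, and $Du\in H^s$, then $u\in H^{s+k}$ and $\|u\|_{s+k}\le C_{s,\sigma}(\|Du\|_s+\|u\|_\sigma)$.
\end{lemma}

\begin{proof}
Let $\beta>\beta':=\max(|\sigma|,|s+k|)$. For $J\ge1$, let $\vartheta(\lambda):=\lambda^\sigma\min(\lambda,J)^{s+k-\sigma}$. Then $\vartheta(\lambda)\le\lambda^{s+k}$ and $\vartheta(\lambda')/\vartheta(\lambda)\le\max(\lambda/\lambda',\lambda'/\lambda)^{\beta'}$. So there is $C_1$, independent of $J$ and $j_0$, such that
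\begin{gather*}
 \sum_j\vartheta(2^j)^2\omega(2^{-j}\lambda)^2\le C_1\vartheta(\lambda)^2,\qquad
 \sum_j\vartheta(2^j)^22^{-2jk}\omega'(2^{-j}\lambda)^2\le C_1\lambda^{2s},\\
 \sum_{j\ge j_0}\vartheta(2^j)^2(\varphi\omega)(2^{-j}\lambda)^2\ge C_1^{-1}\vartheta(\lambda)^2\quad\text{for }\lambda\ge2^{j_0}.
\end{gather*}
Take $\epsilon:=1/(2C_1^2)$ and $2^{-j_0}\le t_0$. Multiply \eqref{eq.single}, with $t=2^{-j}$, by $\vartheta(2^j)^2$ and sum over $j\ge j_0$. This gives
\[
 \|\vartheta(\Lambda)u\|^2\le C'\big(\|Du\|_s^2+\|u\|_\sigma^2\big)+\tfrac12\|\vartheta(\Lambda)u\|^2,
\]
with $C'$ independent of $J$. The last term is finite, because $u\in H^\sigma$. Absorb it and let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main1}]
Let (a$'$) be condition (a) with $\Omega_x$ replaced by the set of $\Pi\in\Omega_x^w$ that are non-trivial on $N$. By Proposition \ref{prop.dist}, (a) implies (a$'$).

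\smallskip
{\em Condition {\rm(a$'$)} implies {\rm(b)} and {\rm(c)} for every $s$.} We prove $(\mathrm H_d)$ by induction on $d$. The statement $(\mathrm H_1)$ is empty. Assume $(\mathrm H_d)$, and let $\Pi\in\Omega^w_x$ have depth $d$. The representation $\Pi\circ\delta_t$ also belongs to $\Omega_x^w$. In it, $\Lambda_0$ and $D_x$ become $t\Lambda_0$ and $t^kD_x$, while $\kappa_d$ has norm $O(t^{2d})$. Apply Lemma \ref{lemma.ineq} in this representation to the vector $\omega(t\Lambda_0)u$. For small $t$ we obtain \eqref{eq.single} for $D_x$ on $\Pi_V$. By Lemma \ref{lemma.sum}, each solution of $D_xu=0$ in $\bigcup_sH^s(\Pi_V)$ is a smooth vector. It vanishes by (a$'$). This proves $(\mathrm H_{d+1})$.

Now apply $T$ to the inequality of Lemma \ref{lemma.ineq} with $d=\ell+1$. By Lemma \ref{lemma.quant} and \eqref{eq.TQ}, we obtain \eqref{eq.single} for the invariant functions on $M$. Lemma \ref{lemma.sum} gives (c) and the estimate
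\begin{equation}\label{eq.apriori}
 \|u\|_{s+k}\le C(\|Du\|_s+\|u\|_{s+k-1}),\qquad u\in H^{s+k}(M;V)^G .
\end{equation}
This estimate is equivalent to (b), because the Sobolev embeddings are compact.

\smallskip
{\em Condition {\rm(b)} or {\rm(c)} for one $s$ implies {\rm(a$'$)}.} Either condition gives \eqref{eq.apriori}; for (c), use the closed graph theorem. Let $\chi\in C_c(0,\infty)$. Apply \eqref{eq.apriori} to $u=\chi(t\Lambda)b$ and multiply by $t^{s+k}$. The last term becomes $O(t)\|b\|$. The series $\sum_j\Lambda_0^s\varphi_j(\Lambda_0)D_\bullet\chi(\Lambda_0)$ converges in norm by \eqref{eq.orth}, and $T$ maps it to $[(t\Lambda)^st^kD\chi(t\Lambda)]$. Since $T$ is injective on $\fB$, it reflects inequalities. So, in every representation of $\fB$,
\begin{equation}\label{eq.hom}
 \|\Lambda_0^{s+k}\chi(\Lambda_0)v\|\le C\|\Lambda_0^sD_\bullet\chi(\Lambda_0)v\|,
\end{equation}
with $C$ independent of $\chi$. Let $v$ be a smooth vector in $\Pi_V$, where $\Pi\in\Omega_x^w$ is non-trivial on $N$, and let $\chi\uparrow1$. By Lemma \ref{lemma.gap} and (N2), $D_xv=0$ implies $v=0$.

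\smallskip
{\em Condition {\rm(b)} for every $s$ implies {\rm(d)}.} Let $s=2qi$ with $i\ge0$ an integer. Letting $\chi\uparrow1$ in \eqref{eq.hom} and using (N2), we get
\begin{equation}\label{eq.hom2}
 \|\Lambda_0^{s+k}u\|\le C\|\Delta_0^iP_xu\|
\end{equation}
for all smooth vectors $u\in\maH_L$ with values in $E_{0x}$.

Let $v$ be as in (d). Choose the exponent $A$ in $\varpi$ so large that $\varpi$ and all $\varpi|X^Iv|^2$ are integrable. For $r\ge1$, let
\[
 \varpi_r:=\varpi\circ\delta_{1/r},\qquad\theta_r(n):=\Big(\int_L\varpi_r(l\cdot n)\,dl\Big)^{1/2}.
\]
The function $\theta_r$ is smooth, positive, and $L$-invariant, and $|X^I\theta_r|\le C_Ir^{-|I|}\theta_r$. The sums $\sum_{|I|=j}|X^Iv|^2$ are $L$-invariant. So \eqref{eq.weil} shows that $u:=\theta_rv$ is a smooth vector in $\maH_L$.

Since $P_xv=0$, Leibniz's rule gives $\Delta_0^iP_xu=\sum_{|I|<s+k}c_IX^Iu$, with $|c_I|\le Cr^{|I|-s-k}$. By \eqref{eq.hom2} and (N2),
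\[
 \|\Lambda_0^{s+k}u\|\le C\sum_{0\le j<s+k}r^{j-s-k}\|\Lambda_0^ju\| .
\]
Interpolation gives $\|\Lambda_0^ju\|\le Cr^{-j}\|u\|$ for $j\le s+k$, and hence for all $j$. Using Leibniz's rule and \eqref{eq.weil} again, together with $\varpi\le\varpi_r\le r^{2A\ell!}\varpi$, we obtain
\[
 \int_N\varpi|X^Iv|^2\le Cr^{-2|I|}\int_N\varpi_r|v|^2\le Cr^{2A\ell!-2|I|}\int_N\varpi|v|^2 .
\]
Let $r\to\infty$. Then $X^Iv=0$ for $|I|>A\ell!$, so $v$ is a polynomial.

\smallskip
{\em Condition {\rm(d)} implies {\rm(a)}.} Let $\Pi\in\Omega_x$ have the $L$-invariant functional $\eta\neq0$. Let $v_0\in(\Pi^\infty\otimes E_{0x})^{G_x}$ satisfy $P_xv_0=0$. The function $F(h):=\eta(\Pi(h)v_0)\in E_{0x}$ satisfies $F(lhg)=g^{-1}F(h)$ for $l\in L$ and $g\in G_x$. Its restriction to $N$ is therefore as in (d), and so it is a polynomial. Hence $\Delta_0^iF=0$ for some $i$. By \eqref{eq.coeff}, $\Delta_0^iv_0=0$, and $v_0=0$ by Lemma \ref{lemma.gap}.

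\smallskip
This proves the equivalences. The adjoint of $\pi_\alpha(P)$ is $\pi_\alpha(P^*):H^{-s}(M;E_1)_\alpha\to H^{-s-k}(M;E_0)_\alpha$. An operator is Fredholm exactly when it and its adjoint are left Fredholm, which gives the last assertion.
\end{proof}

\subsection{The reduced Helffer--Nourrigat cone}
We now return to the original bundles $E_0$ and $E_1$.

\begin{proof}[Proof of Theorem \ref{thm.main2}]
Assume the injectivity on the cone, and let $\Pi\in\Omega_x$. By (N4), $\Pi\subset\Ind_N^{S_x}\pi_\xi$ with $\xi\ne0$. By Proposition \ref{prop.bruhat} and Corollary \ref{cor.cone}, the whole $G_x$-orbit of $\xi$ lies in $\maC_x$. On $C^\infty(G_x;\pi_\xi^\infty)\otimes E_{0x}$, the operator $P_x$ acts pointwise in $g\in G_x$, through the representations $\pi_\xi\circ g$. So it is injective. Thus $P$ is $\alpha$-Rockland for all $\alpha$.

Conversely, assume (d) for all $\alpha$. Let $0\ne\xi\in\maC_x$ and let $v_0\in\pi_\xi^\infty\otimes E_{0x}$ satisfy $P_xv_0=0$. By Corollary \ref{cor.cone}, $\xi\in\fr^\perp$ for some $L\in\maT_x$. The character $e^{i\xi}$ is trivial on $B\cap R$. By (N3), integration over $(B\cap R)\backslash R$ is therefore a non-zero, continuous, $R$-invariant functional $\eta$ on $\pi_\xi^\infty$. The function $v(n):=\eta(\pi_\xi(n)v_0)$ is tempered and $R$-invariant, and $P_xv=0$.

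The compact group $L/R\subset G$ acts on such functions by $(lv)(n):=l\,v(l^{-1}\cdot n)$, and this action commutes with $P_x$ and $\Delta_0$. For $\alpha\in\widehat G$ and $f\in\alpha^*$, the function
\[
 v_f:=\int_{L/R}lv\otimes lf\,dl
\]
is as in (d), so it is a polynomial. Its degree is bounded in terms of the growth of $v$ alone. Hence there is one $i$ such that $\Delta_0^iv_f=0$ for all $\alpha$ and $f$. The matrix coefficients of $G$ span a dense subspace of $C(L/R)$, so $\Delta_0^iv=0$. By \eqref{eq.coeff} and Lemma \ref{lemma.gap}, applied to $N$, we get $v_0=0$.
\end{proof}

\subsection{Finite groups and constant ranks}
We shall use the following consequence of \eqref{eq.coeff}: if $\Pi$ is irreducible and $L$-distinguished, then $\Pi$ is trivial on every normal subgroup of $S_x$ contained in $L$.

Assume that $M$ is connected and that $G=\Gamma$ is finite. The minimal isotropy group $\Gamma_0$ is then the kernel of the action. Assume also that each of the spaces $F^i_y:=\natural(\fn_1\oplus\dots\oplus\fn_i)(y)$ has dimension independent of $y$. The osculating group at $x$ is $N_x=N/R_x$, where $\fr_x$ is the kernel of $\fn\to\bigoplus_iF_x^i/F_x^{i-1}$.

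\begin{corollary}\label{cor.finite}
Under these assumptions, $\pi_\alpha(P)$ is left Fredholm if, and only if, $\pi(P_x)$ is injective on $\pi^\infty\otimes\Hom_{\Gamma_0}(\alpha,E_{0x})$ for all $x\in M$ and all non-trivial $\pi\in\widehat{N}_x$.
\end{corollary}

\begin{proof}
The constancy of the ranks gives $\fs_{t,y}\to\fr_x$ as $(t,y)\to(0,x)$. So every $L\in\maT_x$ contains the normal subgroup $L_0:=R_x\Gamma_0$ of $S_x$. The group $L_0$ itself belongs to $\maT_x$: take $y_j\to x$ with isotropy $\Gamma_0$, and let $t_j\to0$ fast enough. Therefore $\Omega_x$ consists of all irreducible representations of $N_x\rtimes(\Gamma_x/\Gamma_0)$ that are non-trivial on $N_x$. These are the summands of the representations $\Ind\pi$ induced from non-trivial $\pi\in\widehat N_x$. Frobenius reciprocity gives
\[
 \Hom_{\Gamma_x}(\alpha,(\Ind\pi)^\infty\otimes E_{0x})\simeq\pi^\infty\otimes\Hom_{\Gamma_0}(\alpha,E_{0x}),
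\]
compatibly with $P_x$.
\end{proof}

For $\ell=1$ and $\Gamma$ abelian, this condition for $P$ and $P^*$ is the $\alpha$-ellipticity of \cite{BCLN1}. In particular, if $\Gamma_0=1$, then one isotypical component decides the Fredholm property of $P$. The last two subsections show that this fails as soon as either the constancy of the ranks or the finiteness of the group is dropped.

\subsection{Boundary value problems}
Let $M=(\RR/2\pi\ZZ)^2$, with coordinates $(x,z)$. Let $X_1=\partial_x$ and $X_2=\sin x\,\partial_z$, both of weight one, and let $X_3=[X_1,X_2]$. Then $N$ is the Heisenberg group. The group $\ZZ_2$ acts by $\gamma(x,z)=(-x,z)$. As in \cite{BCLN1}, the even and the odd functions correspond to the Neumann and to the Dirichlet problem on the cylinder $0\le x\le\pi$. Let
\[
 P=-X_1^2-X_2^2+i\,c\,X_3+P',
\]
where $c$ is a smooth even function and $P'$ is invariant of order one.

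\begin{corollary}
The operator $P$ is Fredholm on the even functions if, and only if, $\pm c\notin\{1,5,9,\dots\}$ on the boundary of the cylinder. It is Fredholm on the odd functions if, and only if, $\pm c\notin\{3,7,11,\dots\}$ there.
\end{corollary}

\begin{proof}
If $\Pi$ is trivial on the center of $N$ but not on $N$, then the principal part acts as $\Delta_0$, which is injective. At $y=(x,z)$ we have
\[
 \fs_{t,y}=\{\nu\mid\nu_1=0,\ \nu_2\sin x+t\nu_3\cos x=0\}.
\]
If $|\sin x_j|/t_j\to\infty$, then $L$ contains the center, and we obtain no condition. If $|\sin x_j|/t_j$ is bounded, then the limit point lies on the boundary. By Lemma \ref{lemma.fibre}(iii), $L$ is then conjugate to $\exp(\RR X_2)\rtimes\ZZ_2$, which is the tangent group of a sequence on the boundary.

The remaining irreducible representations of $N\rtimes\ZZ_2$ act on $L^2(\RR_u)$ by $X_1=\partial_u$, $X_2=i\lambda u$, and $X_3=i\lambda\neq0$, with $\gamma$ acting as plus or minus the parity. The $X_2$-invariant functionals are the multiples of the Dirac mass at $0$. So only the plus sign gives a distinguished representation. There the principal part is $-\partial_u^2+\lambda^2u^2-c\lambda$. Its eigenvalues are $|\lambda|(2j+1)-c\lambda$, $j\geq0$, with eigenfunctions of parity $(-1)^j$. Passing to $P^*$ replaces $c$ with $\bar c$, which gives the same condition.
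\end{proof}

\subsection{The case of non-discrete groups}
Let $G=U(1)$ act on $S^3\subset\CC^2$ by $(z_1,z_2)\mapsto(e^{i\theta}z_1,z_2)$, and on functions by $u\mapsto u\circ g^{-1}$. The action is free away from the fixed circle $\{z_1=0\}$. Let $Z=\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2}$, and let $\maV_1$ be spanned by its real and imaginary parts. The element $e^{i\theta}$ multiplies $Z$ by $e^{i\theta}$. Let $\alpha_m(e^{i\theta})=e^{im\theta}$, and consider the Folland--Stein type operator
\[
 P=-(1+c)Z\bar Z-(1-c)\bar ZZ+P',
\]
where $c$ is a smooth invariant function and $P'$ is invariant of order one.

\begin{corollary}
The operator $\pi_{\alpha_m}(P)$ is Fredholm if, and only if, the values of $c$ on the fixed circle avoid
\[
 \{2j+1\mid j\ge\max(m,0)\}\ \cup\ \{-2j-1\mid j\ge\max(-m,0)\},\qquad j\in\ZZ.
\]
\end{corollary}

\begin{proof}
Again $N$ is the Heisenberg group, and the representations that are trivial on its center impose no condition. The generator of the action is $\pm|z_1|^2$ times the Reeb field, plus a horizontal field of length $O(|z_1|)$. If $|z_1(y_j)|/t_j\to\infty$, Proposition \ref{prop.structure} therefore shows that $L$ contains the center. If $|z_1(y_j)|/t_j$ is bounded, Lemma \ref{lemma.fibre}(iii) shows that $L$ is conjugate to $U(1)$, which is the tangent group of a sequence on the fixed circle.

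Let $\Pi$ be an irreducible representation of $N\rtimes U(1)$ with $[Z,\bar Z]=2\lambda\ne0$. If $\lambda>0$, it has an orthogonal basis $Z^je_0$, $j\ge0$, with $\bar Ze_0=0$. These vectors have weights $m_0+j$ for some $m_0\in\ZZ$, and the principal part acts on them by $2\lambda(2j+1-c)$. The representation is $U(1)$-distinguished exactly when $m_0\le0$. So the indices $j$ that occur with weight $m$ in a distinguished representation are those with $j\ge\max(m,0)$. For $\lambda<0$ we exchange $Z$ and $\bar Z$, which changes the signs of $c$ and of the weights. The adjoint gives the same condition.
\end{proof}

Here the principal orbits impose no condition on $c$, and no two isotypical components have the same Fredholm criterion.

\begin{thebibliography}{99}

\bibitem{AMY} I.~Androulidakis, O.~Mohsen, and R.~Yuncken, \emph{A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture}, arXiv:2201.12060.

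\bibitem{At} M.~F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem{BCLN1} A.~Baldare, R.~C\^ome, M.~Lesch, and V.~Nistor, \emph{Fredholm conditions for invariant operators: finite abelian groups and boundary value problems}, arXiv:1911.02070.

\bibitem{BCLN2} A.~Baldare, R.~C\^ome, M.~Lesch, and V.~Nistor, \emph{Fredholm conditions and index for restrictions of invariant pseudodifferential operators to isotypical components}, arXiv:2004.01543.

\bibitem{BCN} A.~Baldare, R.~C\^ome, and V.~Nistor, \emph{Fredholm conditions for operators invariant with respect to compact Lie group actions}, arXiv:2012.03944.

\bibitem{Be} J.~Bernstein, \emph{On the support of Plancherel measure}, J. Geom. Phys. 5 (1988).

\bibitem{Br} F.~Bruhat, \emph{Sur les repr\'esentations induites des groupes de Lie}, Bull. Soc. Math. France 84 (1956).

\bibitem{CG} L.~Corwin and F.~P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge Univ. Press, 1990.

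\bibitem{Cr} C.~Cren, \emph{A transverse index theorem in the calculus of filtered manifolds}, arXiv:2207.09112.

\bibitem{Di} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{FR} V.~Fischer and M.~Ruzhansky, \emph{Quantization on nilpotent Lie groups}, Birkh\"auser, 2016.

\bibitem{Fo} G.~B. Folland, \emph{A course in abstract harmonic analysis}, CRC Press, 1995.

\bibitem{Ge} D.~Geller, \emph{Liouville's theorem for homogeneous groups}, Comm. Partial Differential Equations 8 (1983).

\bibitem{HN79} B.~Helffer and J.~Nourrigat, \emph{Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes invariants \`a gauche sur un groupe de Lie nilpotent gradu\'e}, Comm. Partial Differential Equations 4 (1979).

\bibitem{HN85} B.~Helffer and J.~Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs}, Birkh\"auser, 1985.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

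\bibitem{Hu} A.~Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie groups}, Studia Math. 78 (1984).

\bibitem{KV} J.~A.~C. Kolk and V.~S. Varadarajan, \emph{On the transverse symbol of vectorial distributions and some applications to harmonic analysis}, Indag. Math. 7 (1996).

\bibitem{Mo1} O.~Mohsen, \emph{Tangent groupoid and tangent cones in sub-Riemannian geometry}, arXiv:2212.01652.

\bibitem{Mo2} O.~Mohsen, \emph{Abstract maximal hypoellipticity and applications}, arXiv:2601.13741.

\bibitem{Mo3} O.~Mohsen, \emph{Microlocal maximal hypoellipticity from the geometric viewpoint: I}, arXiv:2601.22122.

\bibitem{RRS} V.~Rabinovich, S.~Roch, and B.~Silbermann, \emph{Limit operators and their applications in operator theory}, Birkh\"auser, 2004.

\bibitem{RS} L.~P. Rothschild and E.~M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976).

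\bibitem{Ti} M.~Tian, \emph{Index theory for Heisenberg elliptic and transversally Heisenberg elliptic operators from $KK$-theoretic viewpoint}, arXiv:2402.06970.

\bibitem{Yo} J.~A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969).

\end{thebibliography}

\end{document}
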